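# On the classification of Lax integrable $\mathcal E$-models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the general form of a Lax integrable non-degenerate $\mathcal E$-model with a simple Lax algebra. We assume only Ševera's condition, for an irreducible family of Lax connections whose two light-cone components both depend on the spectral parameter. The spectral parameter then lives on a rational or elliptic curve, which carries a non-zero twist form. If the Lax equation is equivalent to the field equations, then the complexified Drinfeld double, the operator $\mathcal E$ and the Lax connection all come from a Lie subalgebra of the adeles of this curve. On the way we show, also for dressing cosets, that Klimčík's two additional conditions of strong integrability hold automatically.

Keywords: integrable systems, nonlinear sigma models, $\mathcal E$-models, classical $r$-matrix

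## 1 Introduction

The integrability of an $\mathcal E$-model [1] can be phrased algebraically. Ševera [2] noticed that a Lax pair is provided by any family of linear maps $O(\xi)$, from the Drinfeld double to a Lie algebra $\mathfrak g$, which respects the brackets between the two eigenspaces of $\mathcal E$. Klimčík [3] added two conditions involving a second unknown $\hat r(\xi,\zeta)$, and showed that the three together suffice for strong integrability. He later treated the dressing cosets [4] and the Euclidean models [5].

Solutions have been found model by model, or built from a curve with a meromorphic one-form by means of affine Gaudin models and 4d Chern–Simons theory [6]. This was done for the sphere in [7,8] and for the torus in [9]. In those constructions the curve and the one-form are inputs. To our knowledge, it has not been determined what other solutions exist.

Here we start from Ševera's condition alone. We assume that $\mathfrak g$ is simple and that the family is irreducible and non-chiral, in the sense of Section 2.2. Nothing is assumed about its poles. We prove three statements.

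1. The two additional conditions of [3,4] always have a solution, and it is unique (Theorem 4.3).
2. For a non-degenerate $\mathcal E$-model, this solution satisfies the classical Yang–Baxter equation and defines a non-zero twist form on a curve of genus at most one (Section 5 and Theorem 6.2).
3. If the Lax equation encodes all the field equations, the complexified model is given by the construction of Section 6.1. Conversely, that construction always solves Ševera's condition (Proposition 6.1 and Theorem 6.2).

Several tools are borrowed: prolongation algebras from Wahlquist and Estabrook [10], trace fields from Vinberg [11], and the use of Capelli identities from Razmyslov [12]. The link between $r$-matrices and complementary subalgebras is classical [13]. The genus bound for a *given* solution of the generalized Yang–Baxter equation, and its method of proof, are known; see Abedin [14]. Babelon and Viallet [15] derive an $r$-matrix from the involution of the charges, which we do not assume.

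Section 2 recalls the integrability conditions and gives two examples. Section 3 constructs the spectral curve, Section 4 the $r$-matrix and Section 5 the twist form. Section 6 contains the classification.

## 2 Lax integrability of $\mathcal E$-models

### 2.1 Non-degenerate models and dressing cosets

Let $\mathcal D$ be a real Lie algebra with a non-degenerate invariant symmetric form. The $\mathcal D$-valued current $j(\sigma)$ has the Poisson brackets
$$\Big\{\oint(j,\alpha),\oint(j,\beta)\Big\}=\oint(j,[\alpha,\beta])+\oint(\alpha,\beta').\tag{2.1}$$
A non-degenerate $\mathcal E$-model has the Hamiltonian $\frac12\oint(j,\mathcal Ej)$, where $\mathcal E$ is a self-adjoint involution and $(\cdot,\mathcal E\cdot)$ is positive definite. We put $V_\pm=(1\pm\mathcal E)\mathcal D$.

Following [2], we include the dressing cosets by allowing a subspace $V_+\subset\mathcal D$ such that
$$V_-=V_+^\perp,\qquad \mathcal F=V_+\cap V_-,\qquad[\mathcal F,V_\pm]\subset V_\pm .$$
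The current is then constrained to lie in $V=V_++V_-=\mathcal F^\perp$. Invariance of the form gives $[V_+,V_-]\subset V$. The non-degenerate case is $\mathcal F=0$.

From now on all these spaces are complexified. We write $e_a,e^a$ for dual bases of $\mathcal D$ and sum over repeated indices.

### 2.2 Weak and strong integrability

Let $\mathfrak g$ be a complex simple Lie algebra with its Killing form. A linear map $O:\mathcal D\to\mathfrak g$ is a *Lax map* if
$$O[u,v]=[Ou,Ov],\qquad u\in V_+,\ v\in V_-.\tag{2.2}$$
For $\mathcal F=0$ this is the condition $O[\mathcal Ej,j]=[O\mathcal Ej,Oj]$ of [2,3], and the Lax operator is $\partial_\sigma-\mathrm{ad}_{Oj}$.

A *Lax family* is a Lax map $O(\xi)$ depending holomorphically on $\xi$ in a connected open set $U\subset\mathbb C$. Its *traces* are the functions
$$\mathrm{tr}\big(\mathrm{ad}_{O(\xi)z_1}\cdots\mathrm{ad}_{O(\xi)z_n}\big),\qquad z_i\in V.$$
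They are unchanged by $\xi$-dependent conjugations. We speak of a *$\pm$-trace* if all $z_i$ lie in $V_\pm$. The family is

- *irreducible* if $O(\xi)V$ generates $\mathfrak g$ for some $\xi$, and hence for generic $\xi$;
- *non-chiral* if some $+$-trace and some $-$-trace are non-constant;
- *faithful* if no non-zero $z\in V$ is killed by all $O(\xi)$.

For $\mathcal F=0$, faithfulness means that the Lax equation is equivalent to the field equations.

Let $O^\dagger:\mathfrak g\to\mathcal D$ be the adjoint of $O$. Write $O_1=O(\xi)$, $O_2=O(\zeta)$, $\hat r_{12}=\hat r(\xi,\zeta)$ and $\hat r_{21}=\hat r(\zeta,\xi)$. The additional conditions of [3,4] are
$$[O_1^\dagger x,O_2^\dagger y]+O_1^\dagger[x,\hat r_{12}y]+O_2^\dagger[\hat r_{21}x,y]\in\mathcal F,\tag{2.3}$$
$$(O_1^\dagger x,O_2^\dagger y)+(x,\hat r_{12}y)+(\hat r_{21}x,y)=0,\tag{2.4}$$
for all $x,y\in\mathfrak g$. They put the bracket of the Lax operators in the Maillet form [16].

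### 2.3 Two examples

Consider the bi-YB-WZ model, in the notation of [3, Sections 5.4 and 5.5], with $\alpha\neq0$ and $A\neq0$. The Lax map given there sends the element $(\alpha^{\pm1}-e^{-i\rho_l}e^{-\rho_rR})x$ of $V_\pm$ to
$$\alpha^{\pm1}x+\Big(c_\pm\mp A\,\frac{1\mp\xi}{1\pm\xi}\Big)e^{-\rho_rR}x,$$
where $c_\pm$ are constants. Near $\xi=\mp1$ this map is onto, and the Killing square of the image has a pole when $(x,x)\neq0$. The family is therefore irreducible and non-chiral. By Theorem 4.3, this check is all that is needed for strong integrability.

Non-chirality cannot be dropped. Take the WZW model, where $\mathcal D=su(2)\oplus su(2)$ and $V_\pm$ are the two summands. Let $T_a$ be an orthogonal basis of $su(2)$ and put
$$O(\xi)(x,y)=\xi(1-\xi)^2x_1T_1+\xi^2(1-\xi)x_2T_2 .$$
This is an irreducible Lax family. Let $q_a$ be the zero modes of the $V_+$-part of the current. The leading non-constant term of the trace of the monodromy is proportional to $q_1^2$ at $\xi=0$ and to $q_2^2$ at $\xi=1$. Since $\{q_1^2,q_2^2\}\propto q_1q_2q_3\neq0$, the charges are not in involution.

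## 3 The spectral curve

### 3.1 The prolongation algebra

Let $\mathfrak W$ be the complex Lie algebra generated by the vector space $V$, with the relations $[u,v]_{\mathfrak W}=[u,v]_{\mathcal D}$ for $u\in V_+$, $v\in V_-$. Every Lax map extends from $V$ to a homomorphism of $\mathfrak W$, which we denote by the same letter.

Let $\mathfrak W_\pm$ be the subalgebra generated by $V_\pm$. Let $\mathfrak W_\pm^m$ be the span of the brackets of at most $m$ elements of $V_\pm$. Then
$$[\mathfrak W_+^m,\mathfrak W_-^n]\subset\mathfrak W_+^m+\mathfrak W_-^n,\qquad\text{and so}\qquad\mathfrak W=\mathfrak W_++\mathfrak W_-.\tag{3.1}$$
The case $m=n=1$ is the defining relation. For $m\ge2$, apply induction on $m+n$ to
$$[[u,a],b]=[u,[a,b]]-[a,[u,b]],\qquad u\in V_+,\ a\in\mathfrak W_+^{m-1},\ b\in\mathfrak W_-^n.$$
The case $n\ge2$ is symmetric.

### 3.2 Poles

Put $\mathfrak o=\mathbb C[[t]]$ and $K=\mathbb C((t))$. A *lattice* in a finite-dimensional $K$-vector space is a finitely generated $\mathfrak o$-submodule that spans it.

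We use the following fact, valid over any complete discrete valuation ring [17]. An $\mathfrak o$-submodule $Y$ of a finite-dimensional $K$-space contains a largest $K$-subspace $Y^\infty$, and $Y/Y^\infty$ is finitely generated.

**Lemma 3.1.** *Let $\mathfrak h$ be a finite-dimensional simple Lie algebra over $K$, and $O:\mathfrak W\to\mathfrak h$ a homomorphism whose image spans $\mathfrak h$ over $K$. Let $Y_\pm$ be the $\mathfrak o$-span of $O(\mathfrak W_\pm)$. Exactly one of the following holds.*

*$(0)$ $O(\mathfrak W)$ preserves a lattice, and no trace has a pole.*

*$(+)$ $Y_+=\mathfrak h$, and $O(\mathfrak W_-)$ lies in a lattice $\Gamma$ closed under the bracket. Some $+$-trace has a pole, and no $-$-trace has one.*

*$(-)$ The same with the signs exchanged.*

*Proof.* Let $Y_\pm^m$ be the $\mathfrak o$-span of $O(\mathfrak W_\pm^m)$. By (3.1), $Y_+^m+Y_-$ is stable under brackets with $Y_-$.

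Take $w\in Y_-^\infty$ and $y\in Y_+^m+Y_-$. The line $K[w,y]$ lies in $Y_+^m+Y_-$, which is finitely generated modulo $Y_-^\infty$. Hence $[w,y]\in Y_-^\infty$. For large $m$ these $y$ span $\mathfrak h$, so $Y_-^\infty$ is an ideal. Thus $Y_-$ is either finitely generated or equal to $\mathfrak h$, and the same holds for $Y_+$.

If both are finitely generated, then $Y_++Y_-$ is a lattice closed under the bracket. This is case $(0)$.

Suppose $Y_+=\mathfrak h$. For large $m$, $Y_+^m$ is a lattice containing $O(V_-)$, so (3.1) gives $[O(V_-),Y_+^m]\subset Y_+^m$. We take $\Gamma=\{x\in\mathfrak h:[x,Y_+^m]\subset Y_+^m\}$. It is a lattice because $\mathrm{ad}$ is injective. It is closed under the bracket and contains $O(\mathfrak W_-)$, so the $-$-traces lie in $\mathfrak o$. The Killing form is not $\mathfrak o$-valued on $Y_+=\mathfrak h$, so some $+$-trace has a pole. $\square$

### 3.3 The field of traces

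Fix an irreducible non-chiral family. Let $k$ be the field of meromorphic functions on $U$ generated by its traces, and let $\mathcal G$ be the $k$-span of $O(\mathfrak W)$.

By irreducibility, $O(\mathfrak W)$ contains a basis of the space of meromorphic $\mathfrak g$-valued functions. The Killing products of elements of $O(\mathfrak W)$ lie in $k$, so their coordinates in this basis also lie in $k$. Hence $\mathcal G$ is a $k$-form of $\mathfrak g$. The field $k$ is finitely generated, namely by the structure constants and the coordinates of $O(V)$.

**Proposition 3.2.** *The field $k$ is the function field of a compact Riemann surface $\Sigma$.*

*Proof.* We must show that $k$ has transcendence degree one. Any transcendence basis of $k$ can be sent to any algebraically independent elements of $K$. By Puiseux's theorem this extends to an embedding $k\to K$, after replacing $t$ by a root of it. Lemma 3.1 then applies to $\mathcal G\otimes_kK$. We recall that $t,e^t,e^{t^2},\dots$ are algebraically independent.

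If a $+$-trace and a $-$-trace were algebraically independent, we could send them to $t^{-1}e^t$ and $t^{-1}e^{t^2}$. This contradicts the lemma. Fix a non-constant $+$-trace $\tau_+$. Since a non-constant $-$-trace exists too, all $\pm$-traces are algebraic over $\mathbb C(\tau_+)$.

Suppose some trace $\tau$ is not. Countably many $\pm$-traces span all the others. Choose for each of them a polynomial equation over $\mathbb C[\tau_+]$, and choose $a\in\mathbb C$ at which none of the leading coefficients vanishes. Send $\tau_+$ to $a+t$ and $\tau$ to $t^{-1}e^t$. The $\pm$-traces become integral over $\mathfrak o$, so we are in case $(0)$. But $\tau$ has a pole, a contradiction. $\square$

We call $\Sigma$ the *spectral curve*, and write $\mathcal G_p$ for the completion of $\mathcal G$ at $p\in\Sigma$. A non-constant trace has a pole somewhere, so $\Sigma$ has points of type $(+)$ and points of type $(-)$. In particular, each of $O(\mathfrak W_+)$ and $O(\mathfrak W_-)$ spans $\mathcal G$ over $k$.

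## 4 From weak to strong integrability

### 4.1 The Poisson bracket as a cocycle

Let $O_1,O_2$ be Lax maps of the same model, with values in $\mathfrak g_1,\mathfrak g_2$. The algebra $\mathfrak W$ acts on $\mathfrak g_i$ through $O_i$, and on $\mathcal D$ through the identity map. We denote its action on tensor products by a dot. Put
$$s=O_1e^a\otimes O_2e_a,\qquad c(z)=O_1[z,e^a]\otimes O_2e_a+[1\otimes O_2z,s],\qquad z\in V.\tag{4.1}$$

Define $r,r'\in\mathfrak g_1\otimes\mathfrak g_2$ by
$$(r,x\otimes y)=-(x,\hat r_{12}y),\qquad(r',x\otimes y)=-(\hat r_{21}x,y).$$
Then (2.4) says $r+r'=s$. Pairing (2.3) with $z\in V=\mathcal F^\perp$ gives
$$O_1[z,e^a]\otimes O_2e_a=[O_1z\otimes1,r]-[1\otimes O_2z,r'].$$
After eliminating $r'$, the two conditions become the single equation
$$z\cdot r=c(z),\qquad z\in V.\tag{4.2}$$

**Lemma 4.1.** *We have $c(V_\pm)\subset O_1(V_\pm)\otimes\mathfrak g_2$, and*
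$$c([u,v])=u\cdot c(v)-v\cdot c(u),\qquad u\in V_+,\ v\in V_-.\tag{4.3}$$

*Proof.* Let $\theta=e^a\otimes O_2e_a\in\mathcal D\otimes\mathfrak g_2$, so that $c(z)=(O_1\otimes1)(z\cdot\theta)$. Pairing the first factor of $z\cdot\theta$ with $w\in\mathcal D$ gives $[O_2z,O_2w]-O_2[z,w]$. By (2.2), therefore, $u\cdot\theta\in V_+\otimes\mathfrak g_2$ and $v\cdot\theta\in V_-\otimes\mathfrak g_2$. This is the first claim.

Again by (2.2), $O_1\otimes1$ commutes with the action of $u$ on $V_-\otimes\mathfrak g_2$ and with the action of $v$ on $V_+\otimes\mathfrak g_2$. Applying it to $[u,v]\cdot\theta=u\cdot(v\cdot\theta)-v\cdot(u\cdot\theta)$ gives (4.3). $\square$

### 4.2 Vanishing of the obstruction

Take two irreducible non-chiral families, with data $(k_i,\Sigma_i,\mathcal G_i)$. Let $\mathbb F$ be any field containing the function field of $\Sigma_1\times\Sigma_2$. Put $\mathfrak h_i=\mathcal G_i\otimes_{k_i}\mathbb F$ and $M=\mathfrak h_1\otimes_{\mathbb F}\mathfrak h_2$.

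**Proposition 4.2.** *Every $\mathbb C$-linear map $c:V\to M$ satisfying (4.3) has the form $c(z)=z\cdot r$ for a unique $r\in M$.*

*Proof.* The statement concerns the ranks of two matrices, so it does not depend on $\mathbb F$. Choose a point $p\in\Sigma_1$ of type $(+)$, with local coordinate $t$. Take $\mathbb F=k_2((t))$, with ring of integers $\mathfrak o'=k_2[[t]]$.

The image of $(O_1,O_2)$ spans $\mathfrak h_1\oplus\mathfrak h_2$ over $\mathbb F$. Otherwise, by Goursat's lemma, it would span the graph of an isomorphism, and the traces of $O_1$ and $O_2$ would agree. This is impossible, since some trace of $O_1$ has a pole in $t$. So $M$ is an absolutely simple non-trivial $\mathfrak W$-module, which proves uniqueness.

By (4.3), $c$ extends to a cocycle on $\mathfrak W$. Equivalently, we have a homomorphism
$$\phi=(O_1,O_2,c):\mathfrak W\to\mathfrak e=(\mathfrak h_1\oplus\mathfrak h_2)\ltimes M .$$
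Let $\mathfrak N=\ker O_1\cap\ker O_2$. It acts trivially on $M$, so $c:\mathfrak N\to M$ is $\mathfrak W$-equivariant. We show that $c(\mathfrak N)=0$, and then that $c$ is a coboundary.

*Step 1: if $c(\mathfrak N)\neq0$, its $\mathfrak o'$-span $Y$ is all of $M$.* The module $Y$ is $\mathfrak W$-stable. If it were finitely generated, it would be a lattice, and $\mathfrak W$ would act on $M$ with poles of bounded order. The same would then hold for $O_1(\mathfrak W)$, because $O_2$ does not involve $t$. This contradicts the type of $p$. So $Y^\infty$ is a non-zero submodule, and $Y=M$.

*Step 2: $c(\mathfrak N)=0$.* Call a finite-dimensional $\mathfrak W_-$-module over $k_2$ *constant* if all its composition factors have the form $S\otimes_{\mathbb C}k_2$, with $S$ a complex module. Constancy is preserved by direct sums, subquotients and tensor products with finite-dimensional complex modules. Traces on a constant module are complex numbers. Hence $\mathcal G_2$ is not constant, by non-chirality.

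Let $\Gamma\subset\mathcal G_{1,p}$ be the lattice of Lemma 3.1. For large $n$, the $\mathfrak o'$-span $M_0$ of $t^{-n}\Gamma\otimes\mathcal G_2$ contains $c(V_-)$. It is $\mathfrak W_-$-stable, so it contains $c(\mathfrak W_-)$. The maps $t^lc$, $l\geq0$, thus induce $\mathfrak W_-$-equivariant maps
$$\mathfrak N/(\mathfrak N\cap\mathfrak W_-)\longrightarrow M/M_0 .$$
Their source is a submodule of $\mathfrak W/\mathfrak W_-$. By (3.1), this is a union of the finite-dimensional complex $\mathfrak W_-$-modules $(\mathfrak W_+^m+\mathfrak W_-)/\mathfrak W_-$.

If $c(\mathfrak N)\neq0$, Step 1 shows that the images of these maps span $M/M_0$ over $k_2$. Then every finite-dimensional submodule of $M/M_0$ is constant. One such submodule is
$$t^{-1}M_0/M_0\cong B\otimes_{\mathbb C}\mathcal G_2,\qquad B=\Gamma/t\Gamma .$$
But $\mathcal G_2$ embeds in $B^*\otimes B\otimes\mathcal G_2$, so it would be constant. This contradiction proves the claim.

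*Step 3: $c$ is a coboundary.* The $\mathbb F$-span of $\phi(\mathfrak W)$ projects onto $\mathfrak h_1\oplus\mathfrak h_2$, and it meets $M$ in $0$ or in $M$. In the first case it is the graph of a cocycle of $\mathfrak h_1\oplus\mathfrak h_2$, and Whitehead's lemma gives $r$.

In the second case it is all of $\mathfrak e$. Put $d=1+\max_i\dim\mathfrak h_i$ and consider the multilinear Lie polynomials
$$w=\sum_{\pi\in S_d}\mathrm{sgn}(\pi)\,A_0\,\mathrm{ad}_{x_{\pi(1)}}A_1\cdots\mathrm{ad}_{x_{\pi(d)}}A_d\,y,$$
where each $A_i$ is a product, possibly empty, of $\mathrm{ad}$'s of further distinct variables. Being alternating in $d$ variables, $w$ vanishes on $\mathfrak h_1$ and on $\mathfrak h_2$. Its values on $\mathfrak W$ therefore lie in $\mathfrak N$, and by Step 2 they are killed by $\phi$. By multilinearity, $w$ vanishes on $\mathfrak e$.

Now take $y\in M$ and all other variables in $\mathfrak h_1\oplus\mathfrak h_2$. By Burnside's theorem the $A_i$ span $\mathrm{End}\,M$, so we may replace them by arbitrary operators of rank one. We obtain $\det(\ell_i(x_l))=0$ for arbitrary matrix coefficients $\ell_1,\dots,\ell_d$ of $M$ and arbitrary $x_1,\dots,x_d$. This is false, because $\mathfrak h_1\oplus\mathfrak h_2$ acts faithfully on $M$ and has dimension at least $d$. The second case does not occur. $\square$

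### 4.3 The $r$-matrix

**Theorem 4.3.** *For every irreducible non-chiral Lax family of an $\mathcal E$-model or a dressing coset, the conditions (2.3), (2.4) have a unique meromorphic solution $\hat r(\xi,\zeta)$. If $\mathcal F=0$, it is rational on $\Sigma\times\Sigma$. The spectral invariants of the monodromies of any two such families of the same model Poisson commute.*

*Proof.* Apply Lemma 4.1 and Proposition 4.2 over the field of meromorphic functions of $(\xi,\zeta)$. This gives a unique solution of (4.2), hence a unique pair $(\hat r_{12},\hat r_{21})$, for any two families. The conditions are symmetric under $1\leftrightarrow2$, $x\leftrightarrow y$. For a single family, uniqueness therefore gives $\hat r_{21}(\xi,\zeta)=\hat r_{12}(\zeta,\xi)$. If $\mathcal F=0$, the cocycle (4.1) is defined over the function field of $\Sigma_1\times\Sigma_2$, and so is $r$.

Let $f_i$ be an invariant of the monodromy of $\partial_\sigma-\mathrm{ad}_{O_ij}$, and $X_i$ its gradient with respect to $O_ij$. Gauge invariance gives $X_i'=[O_ij,X_i]$. For $j\in V$, equations (2.1) and (4.2) yield
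$$\{f_1,f_2\}=-\oint\big(c(j),X_1\otimes X_2\big)=\oint\big(r,(X_1\otimes X_2)'\big)=0 .$$
By continuity this also holds at the poles of $r$. $\square$

**Remark 4.4:** Positivity has not been used so far, so the theorem also covers the Euclidean models of [5]. It applies to a semisimple $\mathfrak g$ as well, provided each simple component of the family is irreducible and non-chiral.

## 5 The twist form

From now on $\mathcal F=0$, and the family is irreducible and non-chiral.

### 5.1 The Yang–Baxter equation

**Proposition 5.1.** *With $\hat r_{il}=\hat r(\xi_i,\xi_l)$, we have*
$$[\hat r_{12}x,\hat r_{13}y]=\hat r_{12}[x,\hat r_{23}y]+\hat r_{13}[\hat r_{32}x,y].\tag{5.1}$$

*Proof.* Take $x_1,x_2,x_3\in\mathfrak g$ and put $a_i=O_i^\dagger x_i$. Let $J_1$ be the right side of (5.1) minus the left side, at $x=x_2$, $y=x_3$. Let $J_2,J_3$ be its cyclic permutations. From (2.3) and (2.4) we get
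$$(a_1,[a_2,a_3])=(x_1,J_1)+\sum_{\rm cyc}(x_1,[\hat r_{12}x_2,\hat r_{13}x_3]).$$
The left side is cyclically invariant, so the three numbers $(x_i,J_i)$ define one trilinear form $T(x_1,x_2,x_3)$.

Using (2.3) twice, the Jacobi identity for $a_1,a_2,a_3$ becomes $\sum_iO_i^\dagger[x_i,J_i]=0$. Pairing with $z\in\mathcal D$ gives $\sum_i([O_iz,x_i],J_i)=0$. This says that $T$ is $\mathfrak W$-invariant.

For generic $\xi_1,\xi_2,\xi_3$ the maps $O_i:\mathfrak W\to\mathfrak g$ are onto, and a trace distinguishes them. So $\mathfrak W$ maps onto $\mathfrak g\oplus\mathfrak g\oplus\mathfrak g$, and $T=0$. $\square$

### 5.2 The pole on the diagonal

**Proposition 5.2.** *Apart from curves $\{p\}\times\Sigma$ and $\Sigma\times\{p\}$, the only pole of $\hat r$ is the diagonal. There*
$$\hat r(\xi,\zeta)=\frac{\chi(\zeta)}{\xi-\zeta}\,\mathrm{Id}+\text{regular},\qquad\chi\not\equiv0.\tag{5.2}$$

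*Proof. Location of the poles.* Consider $r$ for two families, and a polar curve $Z\subset\Sigma_1\times\Sigma_2$ that dominates both factors. In $k_i$-bases of $\mathcal G_i$, the coefficients of (4.2) are regular along $Z$. So the leading coefficient of $r$ along $Z$ is a non-zero invariant tensor. It is an isomorphism between the simple $\mathfrak W$-modules $\mathcal G_1$ and $\mathcal G_2$ over $\mathbb C(Z)$.

All traces thus agree on $Z$. Since they generate $k_1$ and $k_2$, the curve $Z$ is the graph of an isomorphism $\Sigma_1\cong\Sigma_2$. The module isomorphism then identifies $(\mathcal G_1,O_1)$ with $(\mathcal G_2,O_2)$. For a single family, $Z$ is the diagonal. If no such $Z$ exists, then $r$ lies in the algebraic tensor product $\mathcal G_1\otimes_{\mathbb C}\mathcal G_2$.

*Existence of the pole.* Here we use positivity. Let $\bar O$ be the complex conjugate family, with Lie algebra $\bar{\mathcal G}$. Suppose that the tensor $r$ of the pair $(O,\bar O)$ lies in $\mathcal G\otimes_{\mathbb C}\bar{\mathcal G}$. Then so does $r'=s-r$.

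Take a point $p$ of type $(+)$ with its lattice $\Gamma$, and put $N=\mathcal G/(\mathcal G\cap\Gamma)$. By Lemma 4.1 and (4.2), the image of $r$ in $N\otimes\bar{\mathcal G}$ is $\mathfrak W_-$-invariant. Its components in the second factor span a finite-dimensional complex $\mathfrak W_-$-submodule of $\bar{\mathcal G}$. This submodule is zero. Otherwise it would span $\bar{\mathcal G}$, which is a simple $\mathfrak W_-$-module by Section 3.3, and the $-$-traces would be constant.

So $r$ vanishes in $N\otimes\bar{\mathcal G}$. Exchanging the two families, $r'$ vanishes in $\mathcal G\otimes\bar N$. Hence $s$ vanishes in $N\otimes\bar N$.

Let $X:\mathcal D\to N$ be the map induced by $O$. It kills $V_-$. For a real orthonormal basis $u_a$ of $V_+$ we have shown that $\sum_aXu_a\otimes\overline{Xu_a}=0$. Therefore $X=0$ and $O(\mathfrak W)\subset\Gamma$, which contradicts the type of $p$.

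The pair $(O,\bar O)$ thus has a polar curve $Z$. It identifies $\bar O$ with $O$, so the tensor $r$ of the pair $(O,O)$ has a pole on the diagonal.

*Order of the pole.* Let $n\ge1$ be the order. Work in $U\times U$, near a generic point of the diagonal. The leading coefficient is invariant, so it is a multiple of the Casimir tensor $C$:
$$r=-\chi(\zeta)\,C\,(\xi-\zeta)^{-n}+r_1(\zeta)(\xi-\zeta)^{1-n}+\cdots .$$
If $n\geq2$, the next order of (4.2) gives $z\cdot r_1=\chi\,[O'(\zeta)z\otimes1,C]$. Apply the bracket $\mu:\mathfrak g\otimes\mathfrak g\to\mathfrak g$, which sends $[x\otimes1,C]$ to $x$. We find $\chi\,O'z=[Oz,\mu r_1]$. So $O'$ is an infinitesimal conjugation and all traces are constant, which is false. $\square$

The coefficient $\chi$ transforms as a vector field. Hence $\omega=d\zeta/\chi(\zeta)$ is a non-zero meromorphic one-form on $\Sigma$, which we call the *twist form*.

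## 6 Classification

### 6.1 The models attached to a spectral datum

Let $\Sigma$ be a compact Riemann surface with function field $k$. Let $\mathcal G$ be a $k$-form of $\mathfrak g$, and $\omega\ne0$ a meromorphic one-form.

A fixed $k$-basis of $\mathcal G$ spans a *standard* lattice in each $\mathcal G_p$. The Lie algebra $\mathbb A$ of *adeles* consists of the families $f=(f_p)$, $f_p\in\mathcal G_p$, with $f_p$ in the standard lattice for almost all $p$. It contains $\mathcal G$ diagonally, and it carries the non-degenerate invariant form
$$\langle f,f'\rangle=\sum_p\mathrm{res}_p\,(f_p,f'_p)\,\omega .$$

A product $\Gamma=\prod_p\Gamma_p$ of lattices, almost all standard, is the same thing as a vector bundle with generic fibre $\mathcal G$. A subspace of $\mathbb A$ is *open* if it contains such a product, and *bounded* if it is contained in one. We use three standard facts [18].

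- $H^0(\Gamma)=\mathcal G\cap\Gamma$ and $H^1(\Gamma)=\mathbb A/(\mathcal G+\Gamma)$, and both are finite-dimensional.
- The continuous linear forms vanishing on $\mathcal G$ are exactly the forms $\langle a,\cdot\rangle$ with $a\in\mathcal G$.
- For each $p$, the subspace $\mathcal G+\mathcal G_p$ is dense in $\mathbb A$.

A *spectral datum* is a quadruple $(\Sigma,\mathcal G,\omega,\Lambda)$, where $\Lambda$ is an open bounded Lie subalgebra of $\mathbb A$ with
$$\mathbb A=\mathcal G\oplus\Lambda .$$
By the second fact, $\mathbb A=\mathcal G\oplus\Lambda^\perp$ as well. Put
$$\mathcal D_\Lambda=\Lambda/(\Lambda\cap\Lambda^\perp),\qquad\mathcal D'_\Lambda=\Lambda^\perp/(\Lambda\cap\Lambda^\perp).$$
Both spaces are finite-dimensional and inherit non-degenerate invariant forms. The first is a Lie algebra, and the second is a $\Lambda$-module.

For $\lambda\in\Lambda$ there is a unique $\lambda'\in\Lambda^\perp$ such that
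$$O_\Lambda\lambda:=\lambda+\lambda'\in\mathcal G.\tag{6.1}$$
This defines an injective map $O_\Lambda:\mathcal D_\Lambda\to\mathcal G$ and a bijection $\lambda\mapsto\lambda'$ from $\mathcal D_\Lambda$ to $\mathcal D'_\Lambda$. The bijection reverses the sign of the form, because $\mathcal G$ is isotropic. Trivializing $\mathcal G$ over a small disc turns $O_\Lambda$ into a holomorphic family of maps to $\mathfrak g$.

**Proposition 6.1.** *(a) The curve of a spectral datum has genus $0$ or $1$.*

*(b) Let $\mathcal E$ be a self-adjoint involution of $\mathcal D_\Lambda$. Then $O_\Lambda$ is a Lax map for $\mathcal E$ if and only if the corresponding involution of $\mathcal D'_\Lambda$ commutes with $\Lambda$.*

*Proof.* (a) Let $\Gamma_p$ be the span, over the power series at $p$, of the projection of $\Lambda$ to $\mathcal G_p$. These lattices form a bundle $\Gamma\supset\Lambda$, so $H^1(\Gamma)=0$. Each $\Gamma_p$ is closed under the bracket, so the Killing form is regular on it. This gives an injection $\Gamma\to\Gamma^*$, whence $\deg\Gamma\le0$. If $\gamma$ is the genus, the Riemann–Roch theorem reads
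$$0\le\dim H^0(\Gamma)=\deg\Gamma+(1-\gamma)\dim\mathfrak g ,\tag{6.2}$$
so $\gamma\le1$.

(b) Since $[\Lambda,\Lambda^\perp]\subset\Lambda^\perp$, we have
$$[O_\Lambda\lambda,O_\Lambda\nu]\equiv[\lambda,\nu]+[\lambda',\nu']\pmod{\Lambda^\perp}.$$
So $O_\Lambda[\lambda,\nu]=[O_\Lambda\lambda,O_\Lambda\nu]$ exactly when $[\lambda',\nu']\in\Lambda^\perp$, that is, when $\langle[\Lambda,\lambda'],\nu'\rangle=0$. The images of $V_+$ and $V_-$ in $\mathcal D'_\Lambda$ are orthogonal complements of each other. Hence (2.2) holds exactly when they are submodules. $\square$

### 6.2 Completeness of the construction

**Theorem 6.2.** *Let a non-degenerate $\mathcal E$-model have an irreducible non-chiral Lax family $O$, with curve $\Sigma$, Lie algebra $\mathcal G$ and twist form $\omega$. These belong to a spectral datum $(\Sigma,\mathcal G,\omega,\Lambda)$. In particular, $\Sigma$ is rational or elliptic.*

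*If the family is faithful, there is an isomorphism $\mathcal D_\Lambda\cong\mathcal D$ of Lie algebras with invariant forms. Under it $O=O_\Lambda$, and $\mathcal E$ comes from a $\Lambda$-invariant involution of $\mathcal D'_\Lambda$.*

*Proof.* Define $\mathsf P:\mathbb A\to\mathcal G$ by
$$(\mathsf Pf)(\xi)=\sum_p\mathrm{res}_{\zeta=p}\ \hat r(\xi,\zeta)f_p(\zeta)\,\omega(\zeta),$$
where $\xi$ is the generic point. The integral kernel $\hat r\,\omega$ is regular at $\zeta=p$ for almost all $p$. So the sum is finite and $\Lambda:=\ker\mathsf P$ is open.

For $a\in\mathcal G$, Proposition 5.2 shows that the only further pole of the integrand is $\zeta=\xi$, with residue $-a(\xi)$. The residue theorem gives $\mathsf Pa=a$. Thus $\mathbb A=\mathcal G\oplus\Lambda$, and $\mathsf Q=1-\mathsf P$ projects onto $\Lambda$.

Choose a bundle $\Gamma^0$ with $\mathbb A=\mathcal G+\Gamma^0$. Then $\Lambda=\mathsf Q\Gamma^0\subset\Gamma^0+\mathsf P\Gamma^0$. The space $\mathsf P\Gamma^0$ is finite-dimensional because $\ker\mathsf P$ is open. So $\Lambda$ is bounded.

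Define $\Theta:\mathbb A\to\mathcal D$ by $(z,\Theta f)=\langle Oz,f\rangle$. Equivalently, $\Theta f=\sum_p\mathrm{res}_p\,O^\dagger f_p\,\omega$. This map vanishes on $\mathcal G$. We claim that, for all $f,f'\in\mathbb A$,
$$\mathsf P[\mathsf Qf,\mathsf Qf']=0,\qquad[\Theta f,\Theta f']=\Theta[\mathsf Qf,\mathsf Qf'],\qquad(\Theta f,\Theta f')=\langle\mathsf Qf,\mathsf Qf'\rangle.\tag{6.3}$$

All terms are continuous in each argument, and they vanish if $f$ or $f'$ lies in $\mathcal G$. By density, it suffices to take $f\in\mathcal G_p$ and $f'\in\mathcal G_q$ for one pair of points $p\neq q$. We choose them so that $\hat r$ is regular at $(p,q)$ and at $(q,p)$.

Put $x=f$ and $y=f'$ in (5.1), (2.3) and (2.4). Multiply by the two twist forms and take the residues at $p$ and $q$, which commute. This gives
$$[\mathsf Pf,\mathsf Pf']=\mathsf P[f,\mathsf Pf']+\mathsf P[\mathsf Pf,f'],$$
$$[\Theta f,\Theta f']=-\Theta[f,\mathsf Pf']-\Theta[\mathsf Pf,f'],$$
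$$(\Theta f,\Theta f')=-\langle f,\mathsf Pf'\rangle-\langle\mathsf Pf,f'\rangle .$$
Here $[f,f']=0$ and $\langle f,f'\rangle=0$, while $\mathcal G$ is an isotropic subalgebra killed by $\Theta$. So these are the identities (6.3).

The first identity says that $\Lambda$ is a subalgebra, so we have a spectral datum. The other two say that $\Theta:\Lambda\to\mathcal D$ is a homomorphism preserving the forms.

The image $\Theta(\Lambda)=\Theta(\mathbb A)$ is the orthogonal complement of the kernel of $O:\mathcal D\to\mathcal G$. If the family is faithful, $\Theta|_\Lambda$ is therefore onto, and its kernel is $\Lambda\cap\Lambda^\perp$. This is the required isomorphism.

Finally, for $\lambda,\nu\in\Lambda$ we have
$$\langle O\Theta\lambda,\nu\rangle=(\Theta\lambda,\Theta\nu)=\langle\lambda,\nu\rangle .$$
Hence $O\Theta\lambda-\lambda\in\Lambda^\perp$, which by (6.1) means $O\Theta=O_\Lambda$. The statement about $\mathcal E$ is Proposition 6.1(b). $\square$

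### 6.3 Rational and elliptic models

Let $\Sigma=\mathbb{CP}^1$ and $\mathcal G=\mathfrak g\otimes\mathbb C(\zeta)$, and let $\omega$ have a double pole at infinity. Take for $\Lambda$ the adeles that are regular at the finite points and vanish at infinity. Then $\mathcal D_\Lambda$ is a sum of truncated current algebras at the finite poles of $\omega$, while $\mathcal D'_\Lambda$ is supported at its zeros. Assigning a sign to each zero gives the relativistic models of [7].

For $\omega=(1-\zeta^2)\zeta^{-2}d\zeta$, with opposite signs at $\zeta=\pm1$, this is the principal chiral model. The kernel of $\mathsf P$ is $d\zeta/(\xi-\zeta)$, so
$$\hat r(\xi,\zeta)=\frac{\zeta^2}{1-\zeta^2}\,\frac{\mathrm{Id}}{\xi-\zeta},$$
in agreement with [3].

In genus one the classification becomes explicit. Equation (6.2) forces $\deg\Gamma=0$ and $H^0(\Gamma)=0$, so $\Lambda=\Gamma$ and the Killing form identifies $\Gamma$ with $\Gamma^*$. The fibres of $\Gamma$ are then semisimple, and by rigidity $\Gamma_p\cong\mathfrak g[[t]]$. If $\omega$ has poles of orders $n_q$ and zeros of orders $m_p$, we obtain
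$$\mathcal D_\Lambda=\bigoplus_q\mathfrak g[t]/t^{n_q}\mathfrak g[t],\qquad\mathcal D'_\Lambda=\bigoplus_pt^{-m_p}\mathfrak g[[t]]/\mathfrak g[[t]].$$
The summands of $\mathcal D'_\Lambda$ are indecomposable, and there are no non-zero module maps between different ones. So $\mathcal E$ is again a choice of sign at each zero of $\omega$. Bundles $\Gamma$ of this kind correspond to the elliptic solutions of the Yang–Baxter equation, which exist only for $\mathfrak g=sl_n$ [14,19]. This is the setting of [9].

**Remark 6.3:** Theorem 6.2 describes the complexified models. We have not listed their real forms, nor the subalgebras $\Lambda$ in genus zero. The latter problem includes the classification of rational $r$-matrices, which is known to be wild [19].
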